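\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\fcap}{cap}
\DeclareMathOperator{\fsp}{sp}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\score}{score}

\title{Cheeger-type approximation for sparsest $st$-cut\\ without semidefinite programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krauthgamer and Wagner showed that, in a graph with product demands, a cut of sparsity $O(\sqrt{\OPT})$ that separates two given vertices $s,t$ can be found in randomized polynomial time. Here $\OPT$ is the least sparsity of a cut separating $s$ from $t$. Their proof rounds a semidefinite program through embeddings that keep $s$ and $t$ at opposite ends of a line.

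We give a short proof that needs no semidefinite program, no metric embedding and no randomness. The algorithm peels the graph by ordinary spectral cuts, and enforces the separation of $s$ and $t$ through minimum cut computations. Its analysis takes about a page.
\end{abstract}

\section{Introduction}

A sparse cut is one that separates much demand while removing little capacity. In the $st$-version of the sparsest cut problem, introduced by Krauthgamer and Wagner \cite{KW16}, two prescribed vertices must also end up on different sides. This paper gives an elementary proof of their main theorem.

\paragraph{Sparsest $st$-cut.}
An instance of $st$-$\mathsf{ProductSparsestCut}$ is a triple $G=(V,\fcap,\mu)$ with two distinct terminals $s,t\in V$. Here $|V|=n$, the edge capacities $\fcap:\binom V2\to\R_{\ge0}$ are scaled to sum to $1$, and $\mu$ is a probability distribution on $V$. All numbers are rational. We write $\fcap(A,B)$ for the total capacity between disjoint sets $A,B$, and put $\bar S=V\setminus S$, $\fcap(S)=\fcap(S,\bar S)$ and $\deg(v)=\fcap(\{v\})$.

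An ordered pair of distinct vertices $u,v$ has demand $\mu(u)\mu(v)$, and the total demand $D\le1$ is assumed positive. The \emph{sparsity} of a cut $S$ is its share of the capacity divided by its share of the demand, that is,
\begin{equation}\label{eq:sp}
  \fsp(S)=\frac D2\cdot\frac{\fcap(S)}{\mu(S)\mu(\bar S)} .
\end{equation}
Ratios with denominator zero are read as $\infty$. Call $S$ \emph{$st$-separating} if $|S\cap\{s,t\}|=1$, and let $\OPT$ be the least sparsity of such a cut. One always has $\OPT\le2$.\footnote{Put $s,t$ on opposite sides and every other vertex on a random side. Each pair is separated with probability at least $\frac12$, so some $st$-separating cut separates at least half of the demand. In \cite{Tre13} and \cite[Section 4]{KW16} the pairs $(v,v)$ count towards the total demand, which amounts to putting $D=1$ in \eqref{eq:sp}, and the result of \cite{KW16} is stated for $\OPT\le1$. The explicit bound in Theorem~\ref{thm:main} uses only $D\le1$, so it covers that convention too.}

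\paragraph{Cheeger-type approximation.}
Suppose first that there are no terminals. If $\mu$ is proportional to the degrees, the discrete Cheeger inequality \cite{AM85,JS88,Mih89} yields a cut of sparsity $O(\sqrt{\OPT})$. Trevisan \cite{Tre13} obtained this guarantee for every $\mu$ by rounding the Goemans--Linial semidefinite program. He also showed that neither the spectral relaxation nor the Leighton--Rao linear program suffices.

Krauthgamer and Wagner \cite[Theorem 4.1]{KW16} extended Trevisan's result to $st$-separating cuts, and theirs is the only earlier proof we know. They add constraints that place every vertex between $s$ and $t$. If the solution has a dense ball, they round it by a modified Fr\'echet embedding. Otherwise they take a Gaussian projection, clip it, and reflect its margins by a random factor, showing after each operation that enough distance survives.

\paragraph{Results.}
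We prove the same theorem with a deterministic algorithm (Theorem~\ref{thm:main}) and with none of this geometry. We use two standard tools: Cheeger's inequality, with no terminals, and a minimum cut routine that finds cheap cuts correlated with a given set. Both are proved in Appendix~\ref{app}.

The algorithm splits the graph spectrally, keeps the part with larger $\mu$-measure, and repeats. If the optimal cut is correlated with one of the sets kept along the way, the minimum cut routine finds a $3$-approximation. If it is not, then it crosses these sets in roughly the proportions in which it crosses $V$. It therefore certifies that every spectral split was cheap, and the peeling ends in a balanced cut of capacity $O(\sqrt{\OPT})$ (for $D=1$). A balanced cut is easily made $st$-separating.

\paragraph{Related Work.}
The closest algorithm is the divide-and-conquer procedure of \cite[Section 5]{KW16}, obtained jointly with Andoni. It also removes one sparse piece after another, and it gives an $O(\sqrt{\log n})$-approximation. Its authors explain why their analysis gives no Cheeger-type bound, and leave open whether a variant of the procedure might. Ours can be regarded as such a variant.

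Accumulating sparse cuts into a balanced one goes back to Leighton and Rao \cite{LR99}, and recursive spectral partitioning was analyzed by Kannan, Vempala and Vetta \cite{KVV04}. The minimum cut routine is the cut-improvement algorithm of Andersen and Lang \cite{AL08} with two vertices pinned. Pinned vertices appear in this setting in \cite{VKG19}. The pattern ``either find a balanced cut, or finish by a flow computation'' is familiar from expander decomposition \cite{SW19}. Our contribution is the analysis in Section~\ref{sec:main}, which shows that these ideas together handle both an arbitrary $\mu$ and the terminals.

\section{Basic machinery}\label{sec:basic}

This section states the two tools. Neither is new, and their proofs are in Appendix~\ref{app}.

\subsection{Spectral cuts}

Give each vertex the \emph{volume} $\nu(v)=\deg(v)+\mu(v)+\frac1n$. Volumes are computed once in $G$ and are not updated in subgraphs. We use only that
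\[
  \nu>0,\qquad \nu\ge\deg,\qquad \nu\ge\mu,\qquad \nu(V)=4 .
\]
For $\emptyset\ne X\subsetneq W\subseteq V$, define the conductances
\[
  h_W(X)=\frac{\fcap(X,W\setminus X)}{\min\{\nu(X),\nu(W\setminus X)\}},
  \qquad
  h(W)=\min_{\emptyset\ne X\subsetneq W}h_W(X).
\]
These are the usual conductances in $G[W]$, once self-loops have raised the degree of each vertex $v$ to $\nu(v)$.

\begin{lemma}[Cheeger's inequality \cite{AM85,JS88,Mih89}]\label{lem:cheeger}
Given $W\subseteq V$ with $|W|\ge2$, one can find in deterministic polynomial time a set $\emptyset\ne X\subsetneq W$ with $h_W(X)\le\sqrt{8h(W)}$.
\end{lemma}

\subsection{Sparse $st$-cuts via minimum cuts}

\begin{definition}
For $S,W\subseteq V$, let
\[
  \cov(S,W)=\mu(S\cap W)-\mu(S)\mu(W),
  \qquad
  \score_W(S)=\frac{\fcap(S)}{|\cov(S,W)|}.
\]
\end{definition}

Complementing either set changes the sign of the covariance. Moreover,
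$\cov(S,W)=\mu(S\cap W)\mu(\bar S)-\mu(\bar S\cap W)\mu(S)$
is a difference of two numbers in $[0,\mu(S)\mu(\bar S)]$. Hence $|\cov(S,W)|\le\mu(S)\mu(\bar S)$, and
\begin{equation}\label{eq:score}
  \fsp(S)\le\tfrac D2\cdot\score_W(S).
\end{equation}
The covariance is additive in $S$, and so the score can be minimized exactly.

\begin{lemma}[after \cite{AL08}]\label{lem:flow}
Given $W\subseteq V$, one can find in deterministic polynomial time a cut that minimizes $\score_W$ among all $st$-separating cuts.
\end{lemma}

\section{Cheeger-type approximation for product demands}\label{sec:main}

\begin{theorem}\label{thm:main}
For every instance of $st$-$\mathsf{ProductSparsestCut}$, an $st$-separating cut of sparsity at most
\[
  \max\bigl\{3\cdot\OPT,\ 134\sqrt{\OPT}\bigr\}=O(\sqrt{\OPT})
\]
can be found in deterministic polynomial time.
\end{theorem}

\paragraph{The algorithm.}\mbox{}
\smallskip
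\begin{algorithmic}[1]
\STATE $W\gets V$
\WHILE{$\mu(W)>\frac23$ and $|W|\ge2$}
  \STATE split $W$ in two by Lemma~\ref{lem:cheeger}, and replace $W$ by a part of largest $\mu$-measure
  \STATE \textbf{record} an $st$-separating cut that minimizes $\score_W$, using Lemma~\ref{lem:flow}
\ENDWHILE
\RETURN the sparsest of the recorded cuts
\end{algorithmic}

\paragraph{Notation.}
Let $V=W_0\supsetneq W_1\supsetneq\dots\supsetneq W_k$ be the successive values of $W$, so that $1\le k<n$. Fix an optimal $st$-separating cut $S^*$ and put
\[
  q=\mu(S^*)\mu(\bar S^*)>0,\qquad \phi=\fcap(S^*)/q,\qquad\text{so that}\quad \OPT=\tfrac D2\,\phi .
\]
By \eqref{eq:score}, it is enough to show that \emph{some} $st$-separating cut has small score with respect to one of $W_1,\dots,W_k$.

\subsection{Case I: A correlated set}

Suppose that $|\cov(S^*,W_i)|\ge q/3$ for some $i$. Then $i\ge1$, because $\cov(S^*,V)=0$, and the cut $S^*$ itself has
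\begin{equation}\label{eq:case1}
  \score_{W_i}(S^*)\le3\phi .
\end{equation}

\subsection{Case II: No correlated set}

\begin{lemma}\label{lem:case2}
If $|\cov(S^*,W_i)|<q/3$ for all $0\le i\le k$, then some $st$-separating cut $B$ has $\score_{W_k}(B)\le189\sqrt\phi$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $W_k$ is balanced.}
Consider any $i$ with $\mu(W_i)>\frac23$. Each side $Y\in\{S^*,\bar S^*\}$ has $\mu(Y)\ge q$, and therefore
\begin{equation}\label{eq:sides}
  \mu(Y\cap W_i)=\mu(Y)\mu(W_i)+\cov(Y,W_i)>\tfrac23q-\tfrac13q=\tfrac13q .
\end{equation}
In particular $|W_i|\ge2$, so the loop does not stop at $W_i$. Thus $\mu(W_k)\le\frac23$. Since the heavier part is always kept, also $\mu(W_k)\ge\frac12\mu(W_{k-1})>\frac13$.

\medskip\noindent
\textbf{Step 2: $W_k$ is cheap.}
Let $i<k$. By \eqref{eq:sides} and $\nu\ge\mu$, the cut $S^*$ splits $W_i$ into two parts of volume at least $q/3$ each. The capacity between them is at most $\fcap(S^*)=\phi q$, so $h(W_i)\le3\phi$. Lemma~\ref{lem:cheeger} now gives
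\begin{equation}\label{eq:split}
  \fcap(W_{i+1},W_i\setminus W_{i+1})\le\sqrt{24\phi}\cdot\nu(W_i\setminus W_{i+1}).
\end{equation}
Every edge leaving $W_k$ is cut by one of these splits, and the discarded sets $W_i\setminus W_{i+1}$ are disjoint. Summing over $i$,
\[
  \fcap(W_k)\le\sqrt{24\phi}\cdot\nu(V)\le20\sqrt\phi .
\]

\medskip\noindent
\textbf{Step 3: Separating the terminals.}
Let $A\in\{W_k,\bar W_k\}$ be the side containing $s$. If $t\notin A$, let $B=A$. Otherwise, let $B$ be whichever of $A\cap S^*$ and $A\setminus S^*$ has larger $\mu$-measure. Either way, $B\subseteq A$ is $st$-separating and $\mu(B)\ge\frac12\mu(A)$. By Step 1,
\[
  |\cov(B,W_k)|=|\cov(B,A)|=\mu(B)\mu(\bar A)\ge\tfrac12\mu(A)\mu(\bar A)\ge\tfrac19 .
\]
An edge cut by $B$ is cut by $W_k$ or by $S^*$, and $\fcap(S^*)\le\min\{1,\phi\}\le\sqrt\phi$. By Step 2, $\fcap(B)\le21\sqrt\phi$. Hence $\score_{W_k}(B)\le189\sqrt\phi$.
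\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The algorithm calls each of Lemmas~\ref{lem:cheeger} and~\ref{lem:flow} fewer than $n$ times, and it records only $st$-separating cuts. By \eqref{eq:case1} and Lemma~\ref{lem:case2}, some iteration records a cut of score at most $\max\{3\phi,189\sqrt\phi\}$. By \eqref{eq:score} and $\OPT=\frac D2\phi$, the output has sparsity at most
\[
  \max\bigl\{3\cdot\OPT,\ 189\sqrt{D/2}\cdot\sqrt{\OPT}\bigr\}.
\]
Finally, $189\sqrt{D/2}\le134$ because $D\le1$. \qed

\section{Concluding remarks}

Fixing $s$ and trying every $t$ gives a proof of Trevisan's $O(\sqrt{\OPT})$ bound \cite{Tre13} that is likewise deterministic and free of semidefinite programming, though with a larger constant.

The same analysis also recovers the multiplicative guarantee of \cite[Theorem 5.1]{KW16}. Suppose that $W$ is split instead by a $\rho$-approximation algorithm for minimizing $\fcap(X,W\setminus X)/\min\{\mu(X),\mu(W\setminus X)\}$. The right-hand side of \eqref{eq:split} then becomes $3\rho\phi\cdot\mu(W_i\setminus W_{i+1})$. Thus $\fcap(B)\le(3\rho+1)\phi$, and the output has sparsity at most $9(3\rho+1)\cdot\OPT$.

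\appendix

\section{Deferred Proofs from Section~\ref{sec:basic}}\label{app}

Both arguments are the standard ones, and are included to keep the paper self-contained.

\begin{proof}[Proof of Lemma~\ref{lem:cheeger}]
If $h(W)=0$, return a connected component of the positive-capacity edges in $W$. Assume then that $h(W)>0$. For nonzero $f:W\to\R$ let
\[
  R(f)=\frac{\sum_{\{u,v\}\subseteq W}\fcap(u,v)\,(f(u)-f(v))^2}{\sum_{v\in W}\nu(v)f(v)^2},
\]
and let $\lambda$ be the minimum of $R(f)$ subject to $\sum_v\nu(v)f(v)=0$. For a nonempty $X$ with $\nu(X)\le\frac12\nu(W)$, the function $f=\mathbf 1_X-\nu(X)/\nu(W)$ is feasible and has $R(f)\le2h_W(X)$. Hence $\lambda\le2h(W)$.

Take any feasible $f$, and let $m$ be a $\nu$-median of its values. Subtracting $m$ keeps the numerator of $R$ and does not decrease the denominator. Next split $f-m$ into its positive and negative parts. Their denominators add up to that of $f-m$, and their numerators add up to at most that of $f-m$. So one of the two parts is a nonzero function $g\ge0$ with $R(g)\le R(f)$, supported on at most half of the volume of $W$.

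Let $X_\tau=\{v\in W:g(v)^2>\tau\}$. By Cauchy--Schwarz, the bound $(a+b)^2\le2a^2+2b^2$, and $\deg\le\nu$,
\begin{align*}
  \int_0^\infty\fcap(X_\tau,W\setminus X_\tau)\,d\tau
  &=\sum_{\{u,v\}\subseteq W}\fcap(u,v)\,|g(u)-g(v)|\,(g(u)+g(v))\\
  &\le\sqrt{2R(g)}\sum_{v\in W}\nu(v)g(v)^2
  =\sqrt{2R(g)}\int_0^\infty\nu(X_\tau)\,d\tau .
\end{align*}
Thus some nonempty $X_\tau$ has $h_W(X_\tau)\le\sqrt{2R(f)}$, and trying all threshold cuts of $f$ finds it.

In particular $\lambda\ge h(W)^2/2$, so $\log(1/\lambda)$ is at most polynomial in the input length. Minimizing $R$ is a symmetric eigenvector problem, and solving it to polynomially many bits gives a feasible rational $f$ with $R(f)\le2\lambda\le4h(W)$. The resulting cut has conductance at most $\sqrt{8h(W)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Write $\cov(S,W)=\sum_{v\in S}a_v$, where $a_v=\mu(v)(\mathbf 1_W(v)-\mu(W))$, and let $\theta>0$. Complementing a cut keeps it $st$-separating, preserves its capacity and negates its covariance. Hence an $st$-separating cut of score less than $\theta$ exists if and only if
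\[
  F(S)=\fcap(S)-\theta\sum_{v\in S}a_v
\]
is negative for some $st$-separating $S$, and any such $S$ has score less than $\theta$.

To minimize $F$, add to $G$ an edge $\{s,v\}$ of capacity $\theta a_v$ whenever $a_v>0$, and an edge $\{v,t\}$ of capacity $-\theta a_v$ whenever $a_v<0$, discarding loops. In the new graph, a cut $S$ with $s\in S$ and $t\notin S$ has capacity $F(S)+\theta\sum_{v}\max\{a_v,0\}$. So one minimum $st$-cut computation minimizes $F$ over these cuts. A second one, with $s$ and $t$ exchanged, handles the remaining cuts.

Let $N$ be a common denominator of the capacities and the numbers $a_v$. Every finite score is a ratio of two integers in $[0,N]$. Finite scores are therefore at most $N$, and distinct ones differ by at least $1/N^2$. Binary search over $\theta\in(0,N+1]$ thus finds a minimizer with $O(\log N)$ minimum cut computations. If no score is finite, return $\{s\}$.
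\end{proof}

\end{document}
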